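# Linear network coding is fixed-parameter tractable in the number of messages and requests

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider an acyclic communication network $G$ with $k$ unit-rate messages and $n$ requests, each for a message or a sum of messages. We show that solvability by a scalar linear code over some finite field can be decided in time $\kappa(k,n)\,|G|^2$. This covers $k$-source $n$-terminal sum-networks and $k$-pair unicast networks for all $k$ and $n$. By contrast, the corresponding routing problem is W[1]-hard. We also show that for each $k$ and $n$, solvability is characterized by a finite list of subnetworks. Hence the required field size and number of coding nodes are bounded independently of $G$. Finally, sum-network solvability is NP-hard with three sources when the number of terminals is unbounded.

## 1. Introduction

An *instance* consists of:

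- an acyclic directed multigraph $G$ whose links each carry one symbol;
- $k$ messages and $n$ requests, located at nodes of $G$;
- a demand matrix $T\in\{0,1\}^{n\times k}$, where request $j$ asks for $\sum_iT_{ji}X_i$.

As in [1], the instance is *solvable* if a scalar linear code over some finite field meets all requests. The all-ones matrix gives the $k$s/$n$t sum-network. The identity matrix gives $k$-pair unicast.

### Previous results

**Sum-networks.** Ramamoorthy [2] settled the case $\min(k,n)\le2$, and Shenvi and Dey [3] settled $k=n=3$. Song, Cai, Yuen and Feng [1] gave a linear-time test for $k=n=3$ and a polynomial-time test for "terminal-separable" 3s/$n$t networks. They also announced the 3s/4t case. Rai and Dey [4] showed that sum-networks are as hard as multiple unicast when both $k$ and $n$ are unbounded.

**Multiple unicast.** Wang and Shroff [5] settled two unit-rate sessions, and rates $(1,2)$ are treated in [6]. Cai, Letaief, Fan and Feng [7] characterized two-pair solvability by four subnetworks, and left the corresponding problem for three or more pairs open. Iwama, Nishimura, Paterson, Raymond and Yamashita [8] gave a polynomial-time algorithm when both $k$ and the field size are constant. The unrestricted problem is NP-hard [9].

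**Resources.** Bounds on the field size and number of coding nodes, independent of $G$, were known for multicast [10, 11] and for two unit-rate multicast sessions [12].

To my knowledge, neither such bounds nor a polynomial-time algorithm was known for general fixed $k$ and $n$.

### New results

**Theorem 1.** There are a computable function $\kappa$ and a deterministic algorithm that decides in time $\kappa(k,n)|G|^2$ whether an instance is solvable. The algorithm also determines the set of characteristics in which it is solvable.

Routing $k$ unit-rate pairs in an acyclic network is the edge-disjoint paths problem, which is W[1]-hard [13]. So unless FPT = W[1], allowing coding makes this decision problem strictly easier.

The next theorem uses the standard graph model of an instance, defined in Section 2.

**Theorem 2.** There is a computable $g(k,n)=2^{\mathrm{poly}(k,n)}$ with the following property. If a $(k,n)$-network realizes a matrix $T$ over an algebraically closed field, then it contains a subdivision of a network with at most $g(k,n)$ vertices and arcs that realizes $T$ over that field.

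Consequently:

1. For each demand matrix there is a finite, computable list of networks such that an instance is solvable exactly when its network contains a subdivision of one of them.
2. Every solvable instance has a solution in which all but $2g(k,n)$ nodes merely forward symbols, over a field whose size is bounded by a computable function of $k$ and $n$.

**Theorem 3.** Solvability of 3s/$n$t sum-networks is NP-hard when $n$ is part of the input. The same holds for $k$s/3t sum-networks when $k$ is part of the input.

Thus the restriction to terminal-separable networks in [1] cannot be dropped unless P = NP.

**Scope.** Theorems 1 and 2 extend to bounded integer rates and to any fixed block length, by making parallel copies of messages, requests and links. They make no claim about nonlinear codes, unbounded block length, or a prescribed small field. The function $\kappa$ comes from Ramsey's theorem and is very large.

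**Method.** In the algebraic formulation of Koetter and Médard [14], a solution satisfies only $kn$ equations. So all but $kn$ of its coefficients can be chosen generically, which leads to Theorem 2. Guessing the exceptional coefficients would cost $|G|^{kn}$. We avoid this by finding a deletable arc in every large cut, in the spirit of the irrelevant-vertex method [15].

## 2. Networks and generic codes

A *$(k,n)$-network* $N$ is a finite acyclic directed multigraph with lists of vertices $s_1,\dots,s_k$ (*inputs*) and $t_1,\dots,t_n$ (*outputs*), together called *terminals*. It is *proper* if the terminals are distinct, no arc enters an input, and no arc leaves an output. Subgraphs and subdivisions always keep the labelled terminals.

A *code* $x$ assigns to each arc $e$ a weight $x_e$ in a field. Let $\pi(u,v)$ be the sum, over all paths from $u$ to $v$, of the product of the weights on the path. In particular $\pi(v,v)=1$. Define
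$$a_v=(\pi(s_i,v))_i\ \text{(a row)},\qquad b_v=(\pi(v,t_j))_j\ \text{(a column)},\qquad T(x)=(\pi(s_i,t_j))_{j,i}.$$

Let $Y_K(N)$ be the set of matrices $T(x)$ *realized* by codes over $K$. Two networks are *equivalent* if they have the same $Y_K$ for every algebraically closed $K$. Subdividing an arc does not change $Y_K$. Nor does replacing a large fan-in or fan-out by a binary tree.

**From instances to networks.** Take an input for each message, an output for each request, one vertex for each link, and $k$ vertices for each node. The messages and incoming links of a node feed all its $k$ vertices. These feed all its requests and outgoing links.

The result is a proper network of size $O(k(|G|+k+n))$. The coding vectors arriving at a node span at most $k$ dimensions. So the instance is solvable over $K$ exactly when $T\in Y_K(N)$.

**Two formulas.** If $P$ is an initial segment of a topological order, each path leaves $P$ at most once. Hence
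$$T(x)=T_0+\sum_{e=(u,w)\text{ leaving }P}x_e\,b_wa_u. \tag{1}$$
Here $T_0$ accounts for paths using no arc that leaves $P$. None of $T_0,a_u,b_w$ involves the weights of those arcs.

To *cut open* an ordered set $X$ of arcs, delete them, append their heads to the inputs, and append their tails to the outputs. Let $(M_{ij})_{i,j\le2}$ be the block matrix realized by the resulting network, and let $\Xi=\mathrm{diag}(x_e:e\in X)$. Grouping paths by the arcs of $X$ they use gives
$$T(x)=M_{11}+M_{12}\,\Xi\,(I-M_{22}\Xi)^{-1}M_{21}. \tag{2}$$
The inverse exists because $M_{22}\Xi$ is nilpotent.

**Genericity.** The *defect* of $x$ over a field $L$ is the number of arcs minus $\operatorname{trdeg}_LL(x)$. A code of defect $0$ is *generic*. Adjoining $d$ elements to $L$ raises the defect by at most $d$.

Let $K$ be algebraically closed. Suppose a system of $c$ polynomial equations over $K$ has a solution $x$ in an extension field. We use two standard facts.

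- **(F1)** The system has a solution in $K$, by the Nullstellensatz.
- **(F2)** It has a solution of defect at most $c$ over $K$ in which every set of coordinates that is algebraically independent in $x$ remains so. To see this, take the generic point of an irreducible component containing $x$ and apply Krull's height theorem.

Let $V_K(N)$ be the Zariski closure of $Y_K(N)$. It is irreducible, and $T(x)$ is a generic point of it whenever $x$ is generic over $K$.

**Lemma 4 (transport).** Let $N,N'$ be $(k,n)$-networks with $V_K(N)=V_K(N')$. Let $x$ be a code on $N$ that is generic over $K$, and let $L\supseteq K(x)$. Then $N'$ has a code $x'$, over an extension of $L$, such that $T(x')=T(x)$, $x'$ is generic over $K$, and $x'$ has defect at most $kn$ over $L$.

*Proof.* Let $x''$ be a generic code on $N'$. There is a $K$-isomorphism $K(T(x''))\to K(T(x))$ sending $T(x'')$ to $T(x)$. Send a transcendence basis of $K(x'')$ over $K(T(x''))$ to new indeterminates over $L$. Extend this to an embedding of $K(x'')$ in an algebraic closure. The image $x'$ of $x''$ is generic over $K$ and has defect $\dim V_K(N)\le kn$ over $L$. ∎

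## 3. Proof of Theorem 2

A *branch vertex* is a non-terminal vertex with in-degree or out-degree at least two.

**Lemma 5.** Let $K$ be algebraically closed. Let $H$ be a $(k,n)$-network from which no arc can be deleted without changing $V_K(H)$. Put $\omega=kn$ and $\ell=(2\omega^2+3)^{\omega^2+1}$. Then all in-degrees and out-degrees are at most $\omega$, and $H$ has at most $(k+n+1)\ell^{\omega+1}$ branch vertices.

*Proof.* Fix a topological order. A *cut* is the set of arcs leaving an initial segment.

**Cuts are small.** Suppose a cut has more than $\omega$ arcs, and let $x$ be generic. The matrices $b_wa_u$ in (1) are linearly dependent. So we can change the weights on the cut to make one of them zero, say on $e$, without changing $T(x)$. Then $V_K(H-e)$ contains a generic point of $V_K(H)$, a contradiction. This also bounds the degrees.

**A pigeonhole principle.** Let a function on the intervals of a sequence of length $\lambda^{d+1}$ be monotone under inclusion, with values in $\{0,\dots,d\}$. Then some interval splits into $\lambda$ nonempty intervals, each with the same value as the whole. Indeed, split into $\lambda$ equal parts, and recurse into any part whose value differs. There can be at most $d$ recursions.

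**Stabilizing the rank.** Write each weight as a product of two variables, one owned by the tail and one by the head.

For a terminal-free interval $J$ of vertices, define a matrix $M_J$. Its columns are indexed by the cut before $J$, and its rows by the cut after $J$. The entry $(e',e)$ is the sum, over paths starting with $e$ and ending with $e'$, of the product of the path's variables owned by $J$. These matrices multiply along consecutive intervals. Moreover, $T(x)$ is a polynomial function of $M_J$ and the variables owned outside $J$.

Suppose the bound on branch vertices fails. Then some terminal-free interval splits into $\ell^{\omega+1}$ pieces, each containing a branch vertex. Apply the pigeonhole principle to the generic rank of $M_J$. We obtain an interval $J$ split into $\ell$ *blocks*, each containing a branch vertex, such that $J$ and all the blocks have the same generic rank $r$. Call a union of consecutive blocks a *stretch*.

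By the Lindström–Gessel–Viennot lemma, there are $r$ paths across $J$ that share no arc and no vertex of $J$. *Mark* their arcs. For a stretch $I$, let $m_I$ be the $r\times r$ submatrix of $M_I$ on the marked arcs.

To *straighten* a block, set its variables to $1$ on marked arcs and to $0$ on unmarked arcs. Its matrix becomes the identity on the marked arcs and zero elsewhere. The only other possible nonzero entry would come from an unmarked arc jumping over the block, and that would give rank greater than $r$.

**Stabilizing a group.** Let $S_I\subseteq\mathrm{GL}_r(K)$ be the set of invertible values of $m_I$. It is irreducible and contains $1$. Let $\mathcal G(I)$ be the closed subgroup generated by all $S_{I'}$ for stretches $I'\subseteq I$.

Suppose $Z\subsetneq\mathcal G(I)$ is closed and irreducible, and contains $1$. Then
$$\dim\overline{S_{I'}Z}>\dim Z\quad\text{for some stretch }I'\subseteq I. \tag{3}$$
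Otherwise every $S_{I'}$ lies in $\{\gamma:\gamma Z\subseteq Z\}$. This is a closed submonoid of $\mathrm{GL}_r$, hence a subgroup, so $\mathcal G(I)\subseteq Z$. Iterating (3) from $Z=\{1\}$ shows that $\mathcal G(I)$ is irreducible. (This is the standard generation argument [16, §2.2].)

Apply the pigeonhole principle to $\dim\mathcal G(I)$. We obtain a stretch $I$ split into stretches $I_0,\dots,I_*$, where $*=2\omega^2+2$, all with the same group $\mathcal G$ as $I$. By (3), we can choose a stretch inside each of $I_2,I_4,\dots,I_{2\omega^2}$ so that the product of their sets $S$ is dense in $\mathcal G$.

**Deleting an arc.** Fix the variables of $I_0$ and $I_*$ so that $m_{I_0}$ and $m_{I_*}$ are invertible. Then $M_{I_0}$ and $M_{I_*}$ have rank exactly $r$.

Let $E$ be the $r$-column matrix with the column space of $M_{I_*}$ and the identity in the marked rows. Let $E'$ be the $r$-row matrix with the row space of $M_{I_0}$ and the identity in the marked columns. For all values of the remaining variables, $M_I=E\,m_IE'$. So $M_I$ lies in the closure of $E\mathcal GE'$.

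Now straighten every block of $I$ outside $I_0$, $I_*$ and the chosen stretches. Then $m_I=m_{I_*}\gamma\, m_{I_0}$, where $\gamma$ can still take a dense set of values in $\mathcal G$. So this restriction does not change the closure of the set of values of $M_I$, and hence does not change $V_K(H)$. But it gives weight zero to an unmarked arc at a branch vertex of $I_1$, a contradiction. ∎

**Proof of Theorem 2.** Let $T\in Y_K(N)$. By (F2), there are a code $x$ realizing $T$ and a set $X$ of at most $kn$ arcs such that the weights outside $X$ are algebraically independent over $K$.

Cut open $X$, and let $H$ be an arc-minimal subgraph of the resulting network with the same $V_K$. By Lemma 4 and (2), $H+X$ realizes $T$ over an extension of $K$. By (F1), it does so over $K$.

Delete isolated non-terminal vertices of $H$. By minimality, every remaining non-terminal vertex has both an entering and a leaving arc. Lemma 5, with at most $k+kn$ inputs and $n+kn$ outputs, shows that $H+X$ is a subdivision of a network of size $2^{\mathrm{poly}(k,n)}$.

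For the consequences, recall that the theory of algebraically closed fields has effective quantifier elimination, uniformly in the characteristic. We can therefore compute the set of characteristics in which a given first-order sentence holds. A solution over the algebraic closure of a finite field lies in a finite field.

So we can list the networks of size at most $g(k,n)$ that realize a given demand matrix over some finite field, and find such a field for each. This proves (1) and the field-size bound. Finally, put weight $1$ on all but the first arc of each subdivided arc. Only nodes associated with one of the $g(k,n)$ original vertices then do more than forward symbols, and each vertex is associated with at most two nodes. ∎

**Corollary 6.** For every $(k,n)$-network $N$ there is a set $\mathcal S$ of networks of size at most $g(k,n)$ such that $Y_K(N)=\bigcup_{H\in\mathcal S}Y_K(H)$ for all algebraically closed $K$. In particular, the number of equivalence classes of $(k,n)$-networks is finite and computably bounded.

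*Proof.* Take those networks of this size that have a subdivision contained in $N$. ∎

We call such an $\mathcal S$ a *description* of $N$.

## 4. Signals and separators

In this section no arc enters an input. For a column vector $z$, the function $v\mapsto a_vz$ is a *signal*. It *cancels* at $v$ if it vanishes at $v$ but not at some in-neighbour of $v$.

When no arc leaves an output, the function $v\mapsto yb_v$, for a row vector $y$, is a *dual signal*. It cancels at $v$ if it vanishes at $v$ but not at some out-neighbour of $v$.

**Lemma 7 (few cancellations).** If $x$ has defect at most $c$ over $L$, then there are at most $c$ vertices at which some signal with $z\in L^k$ cancels. The same holds for dual signals.

*Proof.* At such a vertex $v$, we have $\sum_{e=(u,v)}x_e\,(a_uz)=0$ with some coefficient $a_uz\ne0$. Choose an arc with a nonzero coefficient. Its weight lies in the field generated over $L$ by the other weights entering $v$ and the weights entering earlier vertices. By induction along a topological order, $L(x)$ is generated by the unchosen weights. Hence at most $c$ arcs are chosen. For dual signals, reverse all arcs. ∎

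**Lemma 8 (spanning products).** Let $x$ have defect at most $c$ over $L$, and let $u_1,\dots,u_q$ be vertices, with repetitions allowed. Suppose that:

- any $n$ of the columns $\beta_1,\dots,\beta_q\in L^n$ span the same space $\mathcal B$;
- the row $\alpha$ lies in the span of any $\sigma$ of the rows $a_{u_l}$;
- $q\ge\sigma+n(k+c+kn)$.

Then $\beta\alpha\in\operatorname{span}\{\beta_la_{u_l}:l\le q\}$ for every $\beta\in\mathcal B$.

*Proof.* Let $\Lambda$ be a $k\times n$ matrix with $a_{u_l}\Lambda\beta_l=0$ for all $l$. By duality, it suffices to show that $\alpha\Lambda\mathcal B=0$.

Call $l$ *bad* if $a_{u_l}\Lambda\mathcal B\ne0$. For bad $l$, tracing backwards gives a path from an input to $u_l$ along which $a_v\Lambda\mathcal B\ne0$. Charge $l$ to the first vertex $v$ on this path with $a_v\Lambda\beta_l=0$.

This vertex is an input, or else the signal with $z=\Lambda\beta_l$ cancels there. By Lemma 7 over $L(\Lambda)$, at most $k+c+kn$ vertices are charged. Each is charged fewer than $n$ times, since any $n$ of the $\beta_l$ span $\mathcal B$. So at least $\sigma$ indices are not bad, and therefore $\alpha\Lambda\mathcal B=0$. ∎

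Let $\Sigma$ be a vertex set containing the inputs. Let $\rho_\Sigma(Q)$ be the maximum number of vertex-disjoint paths from $\Sigma$ to $Q$. This is the rank function of a matroid (a gammoid). Write $\mathrm{cl}_\Sigma$ for its closure operator.

**Lemma 9.** For every vertex set $Q$ there is a set $R$, disjoint from $\Sigma$, with the following properties.

1. Every arc with head in $R$ has its tail in $\mathrm{cl}_\Sigma(Q)$.
2. Let $Q'$ be a basis of $Q$. Suppose that the arcs whose heads lie in $R$ and can reach $Q'$ have algebraically independent weights. Then every signal that vanishes on $Q'$ vanishes on $Q$.

*Proof.* By Menger's theorem, some set $C$ of $\rho_\Sigma(Q)$ vertices meets all paths from $\Sigma$ to $Q$. Let $R$ be the set of vertices that can reach $Q$ by a path avoiding $C$. Then $R\cap\Sigma=\emptyset$ and $Q\subseteq R\cup C$, and every in-neighbour of a vertex of $R$ lies in $R\cup C$. Also $C$ meets all paths from $\Sigma$ to $R\cup C$, so $R\cup C\subseteq\mathrm{cl}_\Sigma(Q)$. This proves (1).

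As $R$ contains no input, a signal on $R\cup C$ is determined linearly by its values on $C$. In particular, its values on $Q'$ are obtained from those on $C$ by a square matrix. The entries are polynomials in the weights named in (2).

There are disjoint paths from $C$ onto $Q'$ whose vertices after the first lie in $R$. Putting weight $1$ on these paths and $0$ elsewhere gives a permutation matrix. So the determinant is a nonzero polynomial, and it is nonzero at algebraically independent weights. A signal vanishing on $Q'$ therefore vanishes on $C$, and hence on $Q$. ∎

A vertex set $\Gamma$ *cuts* $v$ if it meets every path from $v$ to an output, endpoints included. It cuts a set if it cuts every member. We use the directed important-separator theorem ([17, 18]; see [19, Ch. 8]) in its vertex form.

> **Important separators.** Given a vertex set $Z$ and an integer $m$, one can list in time $2^{O(m)}|N|$ at most $4^m$ sets of size at most $m$, each cutting $Z$, with the following property. For every $\Gamma$ of size at most $m$ that cuts $Z$, some listed set cuts only vertices that $\Gamma$ cuts.

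The next statement is Marx's anti-isolation lemma (see [20]). We include the short proof.

**Lemma 10.** Let $w_1,\dots,w_s$ be vertices. Suppose that for each $i$, some set $\Gamma_i$ of size at most $m$ cuts every $w_l$ with $l\ne i$ but does not cut $w_i$. Then $s\le(m+1)4^{m+1}$.

*Proof.* Add new vertices $z_i$ with arcs $z_i\to w_i$. The set $\Gamma_i\cup\{z_i\}$ cuts $Z=\{z_1,\dots,z_s\}$ but not $w_i$. So some set in the list for $Z$ and $m+1$ does not cut $w_i$. That set must contain $z_i$. The listed sets contain at most $(m+1)4^{m+1}$ vertices in total. ∎

## 5. Every large cut has a recognizably irrelevant arc

Suppose a proper $(k,n)$-network $N$ is formed from two proper networks $D$ and $U$, by identifying the outputs of $D$ with the inputs of $U$. Call the identified vertices *taps*, and let $F$ be the set of taps. Then
$$Y_K(N)=\{BA:\ A\in Y_K(D),\ B\in Y_K(U)\}.$$

The algorithm will know $Y_K(D)$ exactly, but it will know only the small separators of $U$.

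Put $m=kn+2n$. A set $Z\subseteq F$ *covers* $f\in F$ if every set of at most $m$ vertices of $U$ that cuts $Z$ also cuts $f$. An $n\times F$ matrix $B$ is *admissible* if its columns satisfy $B_f\in\operatorname{span}\{B_z:z\in Z\}$ whenever $Z$ covers $f$.

A tap $f$ is *irrelevant* if the following holds for every algebraically closed $K$:

> For every admissible $B$ over $K$ and every $A\in Y_K(D)$, there is $A'\in Y_K(D)$ with row $f$ equal to zero and $BA'=BA$.

**Lemma 11.** Deleting an irrelevant tap gives an equivalent network.

*Proof.* Let $T\in Y_K(N)$. By (F2), $T$ is realized by a code of defect at most $kn$ over $K$. Write $T=BA$ accordingly. By (F1), it suffices to show that $B$ is admissible.

Suppose $B_f\notin\operatorname{span}\{B_z:z\in Z\}$. Choose a dual signal $v\mapsto yb_v$ that vanishes on $Z$ but not at $f$. Let $\Gamma$ consist of the vertices of $U$ where it cancels and the outputs where it vanishes. By Lemma 7 over $K(y)$, we have $|\Gamma|\le kn+n+n=m$.

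The set $\Gamma$ cuts every vertex of $U$ at which the dual signal vanishes, so it cuts $Z$. From $f$ there is a path to an output along which the dual signal is nonzero, and this path avoids $\Gamma$. So $Z$ does not cover $f$. ∎

**Proposition 12.** There is a computable $W(k,n)$ such that if $|F|\ge W(k,n)$, then some tap is irrelevant.

The idea of the proof is as follows. If every tap is needed for some solution, choose those solutions with their non-generic weights as late as possible. Ramsey's theorem makes many of them look alike. We then move the first non-generic weights of one solution to the later positions used by another.

*Proof.* Put
$$h=kn,\qquad \sigma=k+h,\qquad c=h+2h\sigma,\qquad q=\sigma+n(k+c+h).$$

We may replace $D$ by an equivalent network, so assume its in-degrees are at most two. Order its vertices topologically, with the inputs first and the taps last. Order its arcs by their heads, breaking ties arbitrarily.

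Suppose no tap is irrelevant. For each tap $p$, take a field $K_p$ and matrices $B_p,A_p$ that witness this, and put $T_p=B_pA_p$. A *$p$-solution* is a code on $D$, over an extension of $K_p$, whose matrix $A$ satisfies $B_pA=T_p$. By (F1),
$$\text{no $p$-solution has weight zero on all arcs entering $p$.} \tag{4}$$

Consider the pairs $(x,X)$ in which $x$ is a $p$-solution whose weights outside the arc set $X$ are algebraically independent over $K_p$. Choose such a pair $(x^p,X_p)$ for which the indicator vector of $X_p$ is **lexicographically least**. By (F2), $|X_p|\le h$.

We apply Ramsey's theorem in two steps. In both, the number of colours is computably bounded in terms of $k$ and $n$. So a computable choice of $W$ leaves as many taps as we need.

**Step 1: isolating the first exceptional arcs that vary with $p$.**

Let $e_p^1<e_p^2<\cdots$ be the arcs of $X_p$ that do not enter taps. Pass to a long sequence of taps for which these lists have equal length. We may also assume that the order relations among the arcs $e_p^i,e_{p'}^{i'}$, and among their heads, are the same for all pairs $p<p'$ in the sequence. Each coordinate $p\mapsto e_p^i$ is then constant or strictly monotone.

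*Case I: all coordinates are constant.* Let $X_0$ be this common set of arcs. Put $\Delta_p=\emptyset$, and let $P$ be the set of all non-tap vertices of $D$.

*Case II: some coordinate is not constant.* Let $i_0$ be the first such coordinate, and let $X_0$ consist of the constant arcs $e_p^i$ with $i<i_0$. Reversing the sequence if necessary, assume that $e_p^{i_0}$ increases with $p$. Its head also increases strictly, because in-degrees are at most two.

For each $i\ge i_0$, the inequality
$$\operatorname{head}(e_p^i)<\operatorname{head}(e_{p'}^{i_0})$$
holds either for all $p<p'$ or for none. Let $\Delta_p$ consist of the arcs $e_p^i$ for which it holds. Let $P$ be the set of vertices preceding $\operatorname{head}(e_{p}^{i_0})$ for the last tap $p$ in the sequence, and discard that tap.

In both cases, $P$ is an initial segment containing all inputs and no taps, and:

- the arcs of $X_p$ with head in $P$ are exactly $X_0\cup\Delta_p$;
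- if $p<p'$, every head of $\Delta_p$ precedes every head of $\Delta_{p'}$.

Write $\tau_p^i$ for the tail of $e_p^i\in\Delta_p$. Let $\Sigma_0$ consist of the inputs and the heads of $X_0$. Let $\Sigma_p$ be $\Sigma_0$ together with the heads of $\Delta_p$. Then $|\Sigma_p|\le\sigma$.

**Step 2: making the solutions look alike.**

Let $a^p(v)$ be the row $a_v$ under $x^p$. Let $b^p(v)$ be $B_p$ times the column $(\pi(v,f))_{f\in F}$ under $x^p$. By (1), $T_p$ is a linear combination of the matrices $b^p(w)a^p(u)$ over the arcs $(u,w)$ leaving $P$. These matrices lie in an $h$-dimensional space. So we can choose arcs $(u_p^j,w_p^j)$ leaving $P$, for $1\le j\le h$ and with repetitions allowed, such that
$$T_p\in\operatorname{span}\{\,b^p(w_p^j)\,a^p(u_p^j):j\le h\,\}. \tag{5}$$

Let $P_p$ be the network induced on $P$, with outputs $u_p^1,\dots,u_p^h$, and then cut open along $X_0\cup\Delta_p$. It has at most $\sigma$ inputs and $2h$ outputs.

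Colour each increasing tuple of at most $\sigma+2n+2$ taps by the following data, where $p$ and $l$ range over the tuple:

1. the equivalence class of each $P_p$;
2. the ranks, under $\rho_{\Sigma_0}$ and under each $\rho_{\Sigma_p}$, of all subfamilies of the vertices $u_l^j,\tau_l^i$;
3. for each $p$, the ranks of all subfamilies of the vectors $b^p(w_l^j)$;
4. which of the equalities $w_l^j=p$ hold.

By Corollary 6, the number of colours is bounded. Pass to a long subsequence in which tuples of equal length have equal colour. Call its taps $1,\dots,\nu$, where $\nu\ge2q+3$.

If $w_l^j=p$ for some $l\ne p$, then homogeneity makes a single vertex equal to two different taps. Hence
$$w_l^j\ne p\qquad\text{whenever }l\ne p. \tag{6}$$

We will use the following observation repeatedly. If a family with at least $d$ members has rank at most $d$, and all its $d$-element subfamilies have equal rank, then each of them spans the family.

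**Claim A.** *If $\nu$ is large enough, then for all $j$ and all $n<p\le\nu-n$,*
$$b^p(w_p^j)\in\mathcal B^-+\mathcal B^+,$$
*where $\mathcal B^-$ and $\mathcal B^+$ are the spans of the vectors $b^p(w_l^j)$ with $l<p$ and with $l>p$, respectively. Each of these spaces is spanned by any $n$ of its listed vectors.*

*Proof.* The last sentence follows from the observation. Consequently, for fixed $j$, whether the inclusion holds is determined by the colour of a $(2n+1)$-tuple centred at $p$. If it fails for one $p$ in the range, it fails for all.

Suppose it fails. For each such $p$, choose $y$ so that the dual signal $v\mapsto y\,b^p(v)$ on $D$ vanishes at $w_l^j$ for all $l\ne p$, but not at $w_p^j$. By Lemma 7 over $K_p(y)$, the set $\Gamma'$ where it cancels has size at most $h+n$.

Follow a path of nonzero values from $w_p^j$ to a tap $f$. Let $Z$ be the set of taps where the dual signal vanishes. Since $B_p$ is admissible, $Z$ does not cover $f$. So some set $\Gamma''$ of at most $m$ vertices of $U$ cuts $Z$ but not $f$.

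For $l\ne p$, every path from $w_l^j$ to a tap either meets $\Gamma'$ or ends in $Z$. Thus in $N$, the set $\Gamma'\cup\Gamma''$ cuts $w_l^j$ for all $l\ne p$, and it does not cut $w_p^j$. Lemma 10 now bounds $\nu-2n$ in terms of $k$ and $n$. We take $\nu$ beyond this bound. ∎

From now on, put $p'=\nu-1$. Note that $p'>2\sigma$.

**Claim B.** *Let $x'$ be a code on $P$ whose weights outside $X_0\cup\Delta_{p'}$ are algebraically independent, and let $a'(v)$ be its rows. For every $j$ and every set $S$ of $\sigma$ indices less than $p'$,*
$$a'(u_{p'}^j)\in\operatorname{span}\{a'(u_l^j):l\in S\}.$$

*Proof.* We omit the superscript $j$. For $p>\sigma$, put
$$\Phi_p=\mathrm{cl}_{\Sigma_p}\{u_l:l<p\},$$
with the closure taken in $P$. By the observation, any $\sigma$ of these $u_l$ contain a basis of $\Phi_p$. Thus, for $\sigma<l<p$, whether $\tau_l^i\in\Phi_p$ is determined by the colour of $(1,\dots,\sigma,l,p)$. It therefore depends only on $i$. Call $i$ *visible* if this membership holds.

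Take a signal that vanishes at $u_l$ for all $l\in S$. We must show that it vanishes at $u_{p'}$. We apply Lemma 9 three times.

First take $\Sigma=\Sigma_{p'}$ and $Q=\Phi_{p'}$, with a basis inside $\{u_l:l\in S\}$. No arc of $X_0\cup\Delta_{p'}$ has its head in $R$. So the signal vanishes on $\Phi_{p'}$. In particular, it vanishes at $\tau_l^i$ for all visible $i$ and all $\sigma<l\le2\sigma$.

Next fix a visible $i$, and take $\Sigma=\Sigma_0$ and $Q=\{\tau_l^i:l\le\nu\}$. By the observation, the vertices $\tau_l^i$ with $\sigma<l\le2\sigma$ contain a basis of $Q$. The heads of $X_0$ are outside $R$. The heads of $\Delta_{p'}$ come later than this basis, so they cannot reach it. Hence the signal vanishes at $\tau_{p'}^i$.

We may therefore replace the weights of the arcs $e_{p'}^i$, for visible $i$, by new indeterminates without changing the signal anywhere.

Finally, in this modified code, take $\Sigma=\Sigma_\nu$ and $Q=\{u_l:l<\nu\}$, with a basis inside $\{u_l:l\in S\}$. The heads of $X_0$ are outside $R$. If $e_{p'}^i\in\Delta_{p'}$ has its head in $R$, then $\tau_{p'}^i\in\Phi_\nu$ by Lemma 9(1), so $i$ is visible. Thus all arcs with head in $R$ have algebraically independent weights. The signal vanishes on $Q$, which contains $u_{p'}$. ∎

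**Step 3: moving a solution.**

Put $p=q+1$ and $L=K_p(x^p)$. The restriction of $x^p$ to $P_p$ is generic over $K_p$, and $P_p$ is equivalent to $P_{p'}$. By Lemma 4, $P_{p'}$ has a code with the same matrix that is generic over $K_p$ and has defect at most $2h\sigma$ over $L$.

Give the arcs of $X_0\cup\Delta_{p'}$ the weights that the corresponding arcs of $X_0\cup\Delta_p$ have in $x^p$. This defines a code $x'$ on $P$ of defect at most $c$ over $L$. By (2),
$$a'(u_{p'}^j)=a^p(u_p^j)\qquad\text{for all }j.$$

For each $j$, apply Lemma 8 to $x'$ with $\alpha=a^p(u_p^j)$, $u_l=u_l^j$ and $\beta_l=b^p(w_l^j)$. Do this once for the $q$ indices before $p$, and once for the $q$ indices immediately after $p$. All these indices are less than $p'$, so Claims A and B supply the hypotheses. Together with the inclusion in Claim A and with (5), this gives
$$T_p\in\operatorname{span}\{\,b^p(w_l^j)\,a'(u_l^j):l\ne p,\ j\le h\,\}. \tag{7}$$

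Now define a code on $D$. Use $x'$ on arcs inside $P$, and use $x^p$ on arcs with tail outside $P$. On the arcs leaving $P$, use the coefficients from (7), adding those that belong to the same arc and giving all other arcs weight zero. By (1), this is a $p$-solution.

In Case I, every arc entering $p$ leaves $P$, and it has weight zero by (6). This contradicts (4).

In Case II, the weights outside
$$X'=X_0\cup\Delta_{p'}\cup\{\text{arcs with head outside }P\}$$
are algebraically independent over $K_p$. Among the arcs before $e_p^{i_0}$, both $X'$ and $X_p$ contain exactly $X_0$. But $e_p^{i_0}\in X_p\setminus X'$. This contradicts the lexicographic choice of $X_p$. ∎

## 6. Proof of Theorem 1

We compute a description of the network $N$ of the instance. First make all out-degrees at most two and give each output exactly one entering arc. This preserves $Y_K(N)$ and increases the size by at most a constant factor.

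Process the non-output vertices in topological order, starting with all the inputs. At each stage, subdivide every arc leaving the processed set by a tap. The processed vertices and the taps form $D$. The taps and the remaining vertices form $U$. We maintain a description of $D$, which initially has at most $2k$ taps.

Whenever a first-order formula defines $Y_K(D)$ for all algebraically closed $K$, we can find a description of $D$. One exists by Corollary 6, and each of the finitely many candidates can be tested by quantifier elimination.

**If there are fewer than $W$ taps,** process the next vertex $v$. The rows of the taps entering $v$ are replaced by at most two rows. These are arbitrary multiples of one linear combination of the old rows. This defines the new $Y_K(D)$ by a first-order formula, so we can update the description.

**If there are at least $W$ taps,** compute the covering relation. A set $Z$ fails to cover $f$ exactly when some set in the important-separator list for $Z$ and $m$ fails to cut $f$. For each tap, irrelevance is then a first-order sentence built from the covering relation and the description of $D$. Decide these sentences. By Proposition 12, some tap is irrelevant. Delete it, and update the description by dropping its row. By Lemma 11, the network remains equivalent.

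There are never more than $\max(2k,W+1)$ taps. So the cost of each operation on formulas depends only on $k$ and $n$. Computing the covering relation takes time linear in $|N|$, with a factor depending only on $k$ and $n$. Each step processes a vertex or deletes an arc, so there are $O(|N|)$ steps.

At the end, the surviving taps correspond to distinct outputs. Inserting zero rows for the other outputs gives $Y_K(N)$. Quantifier elimination now determines the characteristics in which $T\in Y_K(N)$. ∎

A solution can also be constructed in time $\kappa'(k,n)|G|^3$. Try to delete each arc in turn, keeping the deletion if the network stays solvable. By Theorem 2, what remains is, apart from isolated vertices, a subdivision of a network of bounded size. That network can be solved by exhaustive search.

## 7. Proof of Theorem 3

We reduce from Monotone 3-SAT, in which each clause has only positive or only negative literals. This problem is NP-complete [21].

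We build a proper network with inputs $s_1,s_2,s_3$, all of whose outputs must receive $\mathbf 1=(1,1,1)$. Replacing each vertex by a unit link, and each arc by a link joining these, turns it into a sum-network that is solvable over the same fields. A *test* on a vertex set is an output whose in-neighbours are that set. It can be satisfied exactly when their rows span a space containing $\mathbf 1$.

The network has the following vertices and tests:

- A vertex $d^+$ fed by $s_1,s_3$, with a test on $\{d^+,s_2\}$.
- A vertex $d^-$ fed by $s_1,s_2$, with a test on $\{d^-,s_3\}$.
- For each variable $i$, a vertex $y_i$ fed by $s_2,s_3$, and vertices $v_i^\pm$ fed by $d^\pm$ and $y_i$. There are tests on $\{v_i^+,s_2\}$ and on $\{v_i^-,s_3\}$.
- For each positive clause, a test on the vertices $v_i^+$ of its variables.
- For each negative clause, a test on the vertices $v_i^-$ of its variables.

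Suppose the formula is satisfiable. Give $d^+$ the row $(1,0,1)$ and $d^-$ the row $(1,1,0)$. Assign the other rows as follows.

| Variable $i$ | $y_i$ | $v_i^+$ | $v_i^-$ |
|---|---|---|---|
| true | $(0,1,0)$ | $\mathbf 1$ | $(1,1,0)$ |
| false | $(0,0,1)$ | $(1,0,1)$ | $\mathbf 1$ |

All tests are satisfied, over every field.

Conversely, take a solution over any field. The test on $\{d^+,s_2\}$ forces the row of $d^+$ to be a nonzero multiple of $(1,0,1)$. The test on $\{v_i^+,s_2\}$ forces the first and third coordinates of $v_i^+$ to agree. Hence $v_i^+$ has a nonzero second coordinate only if the row of $y_i$ is a nonzero multiple of $(0,1,0)$. The test for a positive clause requires at least one such variable.

By symmetry, every negative clause contains a variable for which the row of $y_i$ is a nonzero multiple of $(0,0,1)$. Declare $i$ true exactly when that row is a nonzero multiple of $(0,1,0)$. This satisfies the formula.

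Reversing all arcs and exchanging inputs with outputs transposes every realized matrix. This proves the statement for three terminals. ∎
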